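\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\renewcommand{\labelenumi}{\roman{enumi})}

\newcommand{\di}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\mathbf{v}}
\newcommand{\we}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\no}{\mathbf{n}}
\newcommand{\Je}{\mathbf{J}}
\newcommand{\Me}{\mathbf{M}}
\newcommand{\Xe}{\mathbf{X}}
\newcommand{\Ye}{\mathbf{Y}}
\newcommand{\bpsi}{\boldsymbol{\psi}}
\newcommand{\into}{\int_\Omega}
\newcommand{\Dis}{\mathcal{D}}
\newcommand{\Go}{\mathcal{G}}

\title{Weak Solutions for Two-Phase Flow with Surfactants:\\
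Singular Free Energies and Degenerate Mobilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a Navier--Stokes/Cahn--Hilliard system for two fluids of different densities with a soluble surfactant. Abels, Garcke and Weber proved the existence of weak solutions for a regular free energy and a non-degenerate mobility, after modifying the density and the momentum equation. We prove global existence for the unmodified system and initial data of finite energy, with an order parameter that stays in $[-1,1]$. The free energy may be logarithmic, of obstacle type, or have a general bounded convex singular part. The mobility may vanish in the pure phases to any order less than three. The singular term carries a surfactant-dependent coefficient that changes sign, so its monotonicity cannot be used. We replace monotonicity by a truncated gradient estimate of Bernis type. We also show that pure phases of positive volume can form even for the logarithmic free energy.
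\end{abstract}

\section{Introduction and Main Result}

Surfactants collect at the interface between two fluids and reduce its tension, which makes them useful for producing and stabilizing emulsions and foams. Droplets in such flows split and merge, and diffuse interface models describe these events without additional rules. Garcke, Lam and Stinner \cite{GLS} derived thermodynamically consistent models of this kind. They extend the model of Abels, Garcke and Gr\"un \cite{AGG} for fluids with different densities. Without surfactants, Abels, Depner and Garcke constructed weak solutions for singular free energies \cite{ADG1} and for a degenerate mobility \cite{ADG2}, the latter building on Elliott and Garcke \cite{EG}.

We consider the variant of ``model C'' of \cite{GLS} that was proposed in \cite{AGLW} and for which Abels, Garcke and Weber \cite{AGW} proved the existence of global weak solutions. They point out that their method covers neither singular free energies nor degenerate mobilities. Abels and Chen \cite{AC}, who call this variant model D, recently proved local strong well-posedness, again for smooth potentials and positive mobilities. Singular potentials have been treated for different surfactant models, in which the surfactant solves a second Cahn--Hilliard equation, see \cite{DGW,GOW,OGW}. In particular, Ouyang, Grasselli and Wu \cite{OGW} allow different densities and degenerate mobilities. In those models the singular terms have constant positive coefficients. To our knowledge, \cite{AGW} is still the only global existence result for the present model. Here we treat both of the cases left open there.

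The system reads
\begin{align}
\partial_t(\rho\ve)+\di(\ve\otimes\Me)+\nabla p-\di(2\eta(\varphi)D\ve)&=-\di(\nabla\varphi\otimes\nabla\varphi),\label{m1}\\
\di\ve&=0,\\
(\partial_t+\ve\cdot\nabla)\big(f(q)W(\varphi)+g(q)\big)&=\di(m(\varphi,q)\nabla q),\label{m3}\\
(\partial_t+\ve\cdot\nabla)\varphi&=\di(\tilde m(\varphi)\nabla\mu),\\
-\Delta\varphi+h(q)W'(\varphi)&=\mu\label{m5}
\end{align}
in $Q=\Omega\times(0,\infty)$, with initial values $(\ve_0,\varphi_0,q_0)$ and the boundary conditions
\begin{equation}\label{bc}
\ve=0,\qquad \partial_\no\varphi=m(\varphi,q)\partial_\no q=\tilde m(\varphi)\partial_\no\mu=0\qquad\text{on }\partial\Omega\times(0,\infty).
\end{equation}
Here $\ve$ is the velocity, $D\ve$ its symmetric gradient, $p$ the pressure and $\varphi$ the difference of the volume fractions. The functions $\mu$ and $q$ are the chemical potentials of the mixture and of the surfactant. The density $\rho=\rho(\varphi)$ is affine, so $\rho'$ is a constant. We write
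\begin{equation}\label{abbr}
\Je=-\tilde m(\varphi)\nabla\mu,\qquad \Me=\rho\ve+\rho'\Je,\qquad c=f(q)W(\varphi)+g(q)
\end{equation}
for the diffusive flux, the mass flux and the total surfactant density. The interface thickness $\varepsilon$ of \cite{AGW} has been absorbed into the coefficients. The constitutive functions are related by
\begin{equation}\label{rel}
f=-h',\qquad d(q)=h(q)+qf(q),\qquad G(q)=\int_0^q(g(q)-g(s))\,ds .
\end{equation}

It is convenient to write the surfactant mobility as
\[
m(\varphi,q)=m_0(\varphi,z)Z'(q)^2,\qquad z=Z(q),
\]
where $Z$ is increasing and $m_0$ is bounded above and below. The setting of \cite{AGW} corresponds to $z=q$. We let $z$ range over the closure $I$ of $Z(\R)$ and regard all functions of $q$ as functions of $z\in I$. Thus $q$ is infinite where $z$ is an endpoint of $I$. Smooth solutions satisfy $\frac{d}{dt}E=-\Dis$, where
\begin{align*}
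E(\ve,\varphi,q)&=\into\Big(\frac{\rho(\varphi)}2|\ve|^2+\frac12|\nabla\varphi|^2+d(q)W(\varphi)+G(q)\Big),\\
\Dis&=\into\big(2\eta(\varphi)|D\ve|^2+m_0(\varphi,z)|\nabla z|^2\big)+\int_{\{\tilde m(\varphi)>0\}}\frac{|\Je|^2}{\tilde m(\varphi)} .
\end{align*}

The solutions in \cite{AGW} need not satisfy $|\varphi|\le1$. For this reason $\rho$ is changed outside $[-1,1]$ there, a correction term is added to \eqref{m1}, and $W'$ has to grow sublinearly if the densities differ. We keep the equations unchanged and impose $|\varphi|\le1$ as a constraint. We call $W$ \emph{singular} if $W'(s)\to\pm\infty$ as $s\to\pm1$. The main example is
\begin{equation}\label{log}
W(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)+\frac{\theta_c}2(1-s^2),\qquad 0<\theta<\theta_c .
\end{equation}
We say that $W$ is of \emph{obstacle type} if $W\in C^1([-1,1])$. The mobility is \emph{non-degenerate} if $\tilde m(\pm1)>0$ and \emph{degenerate} if $\tilde m(\pm1)=0$.

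The main difficulty is the factor $h(q)$ in \eqref{m5}. The function $h$ is concave on $\R$, so it takes negative values unless it is constant. No maximum principle for $q$ is available, because $\partial_tW(\varphi)$ appears in \eqref{m3}. Where $h(q)<0$, a singular potential attracts $\varphi$ to $\pm1$. The notion of solution must therefore allow for pure phases. We write $Q_T=\Omega\times(0,T)$.

\begin{definition}\label{def}
Let $(\ve,\varphi,\mu,q)$ and $\Je\in L^2(Q)$ satisfy $|\varphi|\le1$ and, for all $T<\infty$,
\begin{align*}
\ve&\in L^\infty(0,\infty;L^2_\sigma)\cap L^2(0,\infty;H^1_0),&
\varphi&\in L^\infty(0,\infty;H^1)\cap L^4(0,T;W^1_4),\\
z&\in L^\infty(0,\infty;L^2)\cap L^2(0,T;H^1),&
(1-\varphi^2)\mu&\in L^2(Q_T).
\end{align*}
Define $\Me$ and $c$ as in \eqref{abbr}, and put $c_0=f(q_0)W(\varphi_0)+g(q_0)$. We speak of a weak solution of \eqref{m1}--\eqref{bc} if the following holds.
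\begin{enumerate}
\item For almost all $t>0$, all $\bpsi\in C^\infty_{0,\sigma}$ and all $\phi\in C^1(\overline\Omega)$,
\begin{align}
\into\big((\rho\ve)(t)-\rho(\varphi_0)\ve_0\big)\cdot\bpsi&=\int_{Q_t}\big(\ve\otimes\Me-2\eta(\varphi)D\ve+\nabla\varphi\otimes\nabla\varphi\big):\nabla\bpsi,\label{w1}\\
\into(c(t)-c_0)\phi&=\int_{Q_t}\big(c\ve-m_0(\varphi,z)Z'(q)\nabla z\big)\cdot\nabla\phi,\label{w2}\\
\into(\varphi(t)-\varphi_0)\phi&=\int_{Q_t}(\varphi\ve+\Je)\cdot\nabla\phi.\label{w3}
\end{align}
\item For almost all $t$ the function $\varphi(t)$ is continuous on $\overline\Omega$, so that $\Omega_t=\{x\in\Omega:|\varphi(x,t)|<1\}$ is open. We require $\mu(t)\in H^1_{loc}(\Omega_t)$, $\Je=-\tilde m(\varphi)\nabla\mu$ in $\Omega_t$, and
\begin{equation}\label{w4}
\into\mu\phi=\into\big(\nabla\varphi\cdot\nabla\phi+h(q)W'(\varphi)\phi\big)
\end{equation}
for all $\phi\in C^1(\overline\Omega)$ such that $|\varphi(t)|<1$ on $\operatorname{supp}\phi\subset\overline\Omega$.
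\item There are $\Lambda\in C([-1,1])$ with $\Lambda(\pm1)=0$ and a function $\Theta$ that belongs to $L^2(Q_T)$ for all $T$ such that
\begin{equation}\label{angle}
|\nabla\varphi|^2\le(1+|h(q)|)\Lambda(\varphi)+\sqrt{1-\varphi^2}\;\Theta\qquad\text{a.e. in }Q.
\end{equation}
\item If $\tilde m$ is degenerate, then $\Je=0$ a.e. on $\{|\varphi|=1\}$. If $\tilde m$ is non-degenerate, then $\mu\in L^2(0,T;H^1)$ for all $T$, $\Je=-\tilde m(\varphi)\nabla\mu$ in $Q$, and a.e. on $\{|\varphi|=1\}$
\begin{equation}\label{contact}
\begin{cases}
h(q)\le0&\text{if $W$ is singular},\\
(\mu-h(q)W'(\varphi))\varphi\ge0&\text{if $W$ is of obstacle type}.
\end{cases}
\end{equation}
\item For $s=0$ and almost all $s>0$, and for almost all $t>s$,
\begin{equation}\label{en}
E(t)+\int_s^t\Dis\le E(s),
\end{equation}
where $E(t)=E(\ve(t),\varphi(t),q(t))$ and $E(0)=E(\ve_0,\varphi_0,q_0)$.
\end{enumerate}
\end{definition}

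\noindent{\bf Remark:} Posing the equation on the open set $\Omega_t$ follows Bernis and Friedman \cite{BF}. Condition \eqref{angle} is a weak form of $\nabla\varphi=0$ on the boundary of the pure phases, since $(1-\varphi^2)^{-1}$ is not integrable near a hypersurface where $\varphi$ reaches $\pm1$ with non-zero slope. For singular $W$ and non-degenerate $\tilde m$, condition \eqref{contact} gives the familiar bound $|\varphi|<1$ almost everywhere in $\{h(q)>0\}$.

\begin{assumption}\label{ass}
\begin{enumerate}
\item $\Omega$ is a bounded domain in $\R^2$ or $\R^3$ with $C^2$-boundary. The affine function $\rho$ and the function $\eta\in C([-1,1])$ are positive on $[-1,1]$. The mobility $\tilde m\in C([-1,1])$ is positive in $(-1,1)$, and is either degenerate or non-degenerate.
\item $W=W_1+W_2\ge0$, where $W_2\in C^1([-1,1])$ and $W_1\in C([-1,1])\cap C^2((-1,1))$ is convex with $W_1'(0)=0$. Either $W$ is singular or $W_1=0$.
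\item $h\in C^1(\R)$ is concave, $g\in C(\R)$ is strictly increasing, and \eqref{rel} holds. Moreover $Z\in C^1(\R)$, $Z'>0$, and $m_0\in C([-1,1]\times I)$ lies between two positive constants. As functions of $z$, the functions $f,g,h,d,G,Z'$ extend continuously to $I$ and satisfy
\[
|f|\le CZ',\quad Z'\le C(1+|z|),\quad |d|+|g|\le C(1+z^2),\quad C^{-1}z^2-C\le G\le C(1+|z|^3).
\]
\end{enumerate}
\end{assumption}

It follows that $h$ is Lipschitz continuous as a function of $z$, that $d\ge h(0)$, and that $G\ge0$. The surfactant laws of \cite{AGW} satisfy iii) with $Z(q)=q$. So do the Langmuir laws
\[
g(q)=e^q,\qquad h(q)=h_0-\alpha\ln(1+Ke^q),\qquad Z(q)=2e^{q/2}\qquad(\alpha,K>0),
\]
which are excluded in \cite{AGW}. For them the diffusive surfactant flux is given by Fick's law $-m_0\nabla g(q)$, the density $c$ is non-negative, and $z=0$ describes clean fluid.

We define $\Phi\colon[-1,1]\to[0,\infty]$ by $\Phi''=1/\tilde m$ and $\Phi(0)=\Phi'(0)=0$. A bar denotes the mean value over $\Omega$.

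\begin{theorem}[Existence of weak solutions]\label{main}
Let Assumption~\ref{ass} hold. Let $\ve_0\in L^2_\sigma$, let $\varphi_0\in H^1$ with $|\varphi_0|\le1$ and $|\overline{\varphi_0}|<1$, and let $q_0$ be measurable with $G(q_0)\in L^1$. Suppose that at least one of the following conditions holds:
\begin{itemize}
\item[(a)] $\tilde m(s)\ge\kappa(1-s^2)^n$ for some $\kappa>0$ and $0\le n<3$;
\item[(b)] $(1-s^2)W_1''(s)$ is bounded and $\Phi(\varphi_0)\in L^1$.
\end{itemize}
Then \eqref{m1}--\eqref{bc} has a weak solution in the sense of Definition~\ref{def}. For all $T<\infty$ it satisfies $\varphi\in L^6(0,T;W^1_6)$ if (a) holds, and $\varphi\in L^2(0,T;H^2_\no)$ if (b) holds.
\end{theorem}

Condition (a) covers all non-degenerate mobilities as well as $1-s^2$ and $(1-s^2)^2$, and it places no restriction on the growth of $W'$ or $W''$. Condition (b) covers \eqref{log} and every non-negative $C^1$-potential, for instance the quartic one, with a mobility that degenerates to arbitrary order. For these potentials both conditions hold if $\tilde m$ is non-degenerate or $\tilde m(s)=1-s^2$. We do not treat mobilities of order $n\ge3$ when (b) fails. For an unconstrained potential and a non-degenerate mobility, $\varphi$ may leave $[-1,1]$, and that case remains covered only by the modified system of \cite{AGW}.

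Without surfactants, a singular potential and a non-degenerate mobility give $|\varphi|<1$ a.e.\ \cite{ADG1}. This cannot be achieved here, not even for the surfactant laws of \cite{AGW}.

\begin{proposition}[Formation of pure phases]\label{pure}
Let $W$ be given by \eqref{log} with $\theta<\theta_c<2\theta\ln2$. Let $h(q)=1-q$, $g(q)=Z(q)=q$ and $m=\tilde m=1$. There are smooth initial data with $\max|\varphi_0|<1$ and $h(q_0)<0$ that have the following property. For every weak solution with $\varphi\in L^2(0,T;H^2_\no)$ for all $T$, the set $\{|\varphi(t)|=1\}$ has positive volume for all $t$ outside a set of finite measure.
\end{proposition}

\noindent{\bf Remark:} The main new step is Lemma~\ref{bernis}, which bounds $\nabla\varphi$ in $L^6$ by the dissipation, whatever the sign of $h(q)$. It combines two known ideas. The first is the use of weighted integral identities, as in the inequalities of Bernis \cite{Bernis} and Gr\"un \cite{Gruen} for the thin film equation, where the range $n<3$ also occurs. The second is the comparison of $|\nabla\varphi|^2$ with a function of $\varphi$, as in Bernstein's method and Modica's estimate \cite{Modica}. We apply the identities only to the part of $|\nabla\varphi|^2$ above a concave threshold, and the concavity absorbs the singular term. The implicit time discretization and the difference quotient of $W$ that we use are adapted from \cite{ADG1,AGW}.

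\section{Preliminaries}

\textbf{Notation:} We write $s_+=\max\{s,0\}$ and $(\mathbf a\otimes\mathbf b):\nabla\bpsi=\mathbf a\cdot(\mathbf b\cdot\nabla)\bpsi$. Matrices carry the Euclidean norm. For $\lambda>0$, the relation $\xi\in\beta_\lambda(s)$ means that $|s|\le\lambda$, $\xi s\ge0$, and $\xi=0$ if $|s|<\lambda$.

\medskip
\noindent\textbf{Function spaces:} Spaces without an indicated domain refer to $\Omega$, and we use the same symbols for scalar and vector-valued functions. The Sobolev spaces are $W^k_p$ and $H^k=W^k_2$, and $\|\cdot\|_p$ is the norm of $L^p$. The space $C^\infty_{0,\sigma}$ consists of the divergence-free test fields, and $L^2_\sigma$ is its closure in $L^2$. We set $H^1_{(0)}=\{u\in H^1:\overline u=0\}$ and $H^2_\no=\{u\in H^2:\partial_\no u=0\}$. We use the embedding
\begin{equation}\label{emb}
L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\hookrightarrow L^{10/3}(Q_T),
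\end{equation}
the estimate $\|\nabla^2u\|_2\le C\|\Delta u\|_2$ on $H^2_\no$, and the fact that the gradient of a Sobolev function vanishes a.e.\ on each of its level sets.

We also need three classical results. The first is obtained by polarizing the identity in \cite[Theorem 3.1.1.1]{Grisvard}, whose boundary term for tangential fields is the second fundamental form.

\begin{lemma}\label{gris}
Let $u\in H^2_\no$ and let $\Xe\in H^1$ satisfy $\Xe\cdot\no=0$ on $\partial\Omega$. Then
\[
\Big|\into\big(\Delta u\,\di\Xe-\nabla^2u:\nabla\Xe\big)\Big|\le C(\Omega)\int_{\partial\Omega}|\nabla u||\Xe|.
\]
\end{lemma}

The second is the $H^2$-regularity of the obstacle problem, cf.\ \cite{BE}. It follows by replacing $\beta_\lambda$ with its Yosida approximation and testing with $\varphi-\Delta\varphi$.

\begin{lemma}\label{obst}
For every $F\in L^2$ there are unique $\varphi\in H^2_\no$ and $\xi\in L^2$ such that $-\Delta\varphi+\varphi+\xi=F$ and $\xi\in\beta_\lambda(\varphi)$ a.e. The map $F\mapsto\varphi$ is Lipschitz continuous in $L^2$.
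\end{lemma}

The third is a special case of the existence theorem for pseudomonotone variational inequalities \cite[Chapter 2, Theorem 8.2]{Lions}.

\begin{theorem}\label{vi}
Let $\mathcal K$ be a closed convex subset of a separable Hilbert space $\mathcal H$, and let $U_*\in\mathcal K$. Let $\mathcal B\colon\mathcal H\to\mathcal H'$ be bounded on bounded sets. Assume that
\begin{enumerate}
\item $U_j\rightharpoonup U$ implies $\liminf_j\langle\mathcal BU_j,U_j-\tilde U\rangle\ge\langle\mathcal BU,U-\tilde U\rangle$ for all $\tilde U\in\mathcal H$;
\item $\langle\mathcal BU,U-U_*\rangle/\|U\|\to\infty$ as $\|U\|\to\infty$, $U\in\mathcal K$.
\end{enumerate}
Then there is $U\in\mathcal K$ with $\langle\mathcal BU,\tilde U-U\rangle\ge0$ for all $\tilde U\in\mathcal K$.
\end{theorem}

\section{Existence of Weak Solutions for the Surfactant Model}

In the approximate system we confine $\varphi$ to a smaller interval, on which $W$ is regular and $\tilde m$ is positive. Let $N\ge2$ and $\lambda=1-1/N$. Choose increasing sequences of finite-dimensional spaces $V_N\subset C^\infty_{0,\sigma}$ and $S_N\subset C^1(\overline\Omega)$ whose unions are dense in these two spaces with respect to the $C^1$-norm. For $s,s'\in(-1,1)$ put
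\[
H(s,s')=\int_0^1W'(s'+y(s-s'))\,dy,\qquad\text{so that}\quad H(s,s')(s-s')=W(s)-W(s').
\]
Given a time step $\tau>0$, we consider functions that are constant on each interval $((j-1)\tau,j\tau]$, $j\ge0$, and we write $u_-(t)=u(t-\tau)$. On $(-\tau,0]$ we prescribe
\begin{equation}\label{init}
(\ve,\varphi,q)=\big(\ve_0,\ \lambda\varphi_0,\ \max\{-N,\min\{q_0,N\}\}\big).
\end{equation}
With the abbreviations \eqref{abbr}, we require for $t>0$ that
\begin{align}
\into\frac{\rho\ve-\rho_-\ve_-}\tau\cdot\bpsi&=\into\big(\ve\otimes\Me-2\eta(\varphi)D\ve\big):\nabla\bpsi-\into(\varphi\nabla\mu+c\nabla q)\cdot\bpsi,\label{a1}\\
\into\Big(\frac{c-c_-}\tau+\frac qN\Big)\phi&=\into\big(c\ve-m(\varphi,q)\nabla q\big)\cdot\nabla\phi,\label{a2}\\
\into\frac{\varphi-\varphi_-}\tau\,\phi&=\into(\varphi\ve+\Je)\cdot\nabla\phi,\label{a3}\\
\mu&=-\Delta\varphi+h(q)H(\varphi,\varphi_-)+\xi,\qquad\xi\in\beta_\lambda(\varphi)\quad\text{a.e.}\label{a4}
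\end{align}
The test functions are $\bpsi\in V_N$ in \eqref{a1}, $\phi\in S_N$ in \eqref{a2}, and $\phi\in H^1$ in \eqref{a3}.

\begin{theorem}[Existence of approximate solutions]\label{approx}
For all $N\ge2$ and $\tau>0$, the problem \eqref{init}--\eqref{a4} has a solution with
$(\ve,\varphi,\mu,q)(t)\in V_N\times(W^2_6\cap H^2_\no)\times H^1\times S_N$ and
\begin{equation}\label{den}
E(t)+\frac12\|\nabla(\varphi-\varphi_-)(t)\|_2^2+\tau\Dis(t)+\frac\tau N\|q(t)\|_2^2\le E(t-\tau)\qquad\text{for all }t>0 .
\end{equation}
\end{theorem}

The proof is given in Section~\ref{sec:approx}. To pass to the limit we need two elliptic estimates. Both concern functions
\[
\varphi\in W^2_6\cap H^2_\no\subset C^1(\overline\Omega),\quad\max|\varphi|<1,\qquad a\in C^1(\overline\Omega),\qquad\mu\in H^1,\qquad F\in L^3
\]
that satisfy
\begin{equation}\label{ell}
-\Delta\varphi+aW_1'(\varphi)=\mu+F\qquad\text{a.e. on }\{\nabla\varphi\neq0\}.
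\end{equation}
No sign condition is imposed on $a$. The constants depend only on $\Omega$, $W_1$ and $n$.

\begin{lemma}\label{bernis}
Let $2<n<3$. There is a non-negative $\Lambda\in C([-1,1])$ with $\Lambda(\pm1)=0$, depending only on $W_1$ and $n$, such that \eqref{ell} implies
\[
\into\bigg(|\nabla\varphi|^6+\frac{\big(|\nabla\varphi|^2-(1+|a|)\Lambda(\varphi)\big)_+^2}{1-\varphi^2}\bigg)
\le C\into\big(1+(1-\varphi^2)^n|\nabla\mu|^2+|\nabla a|^2+|a|^3+|F|^3\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: The threshold and the weight.} Let $\ell$ be the affine function with $\ell(\pm1)=W_1(\pm1)$. Put
\[
\Gamma(s)=\ell(s)-W_1(s)+1-s^2\ge1-s^2,\qquad\gamma=\min\{\tfrac17,3-n\},\qquad\Lambda=B\Gamma^\gamma,
\]
where $B\ge1$ is so large that $B\gamma\Gamma^{\gamma-1}\ge\frac52$ in $(-1,1)$. We have
\[
-\Lambda''=B\gamma\Gamma^{\gamma-1}(W_1''+2)+\frac{1-\gamma}\gamma\,\frac{(\Lambda')^2}{\Lambda}.
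\]
Hence, in $(-1,1)$,
\begin{equation}\label{Lam}
-\Lambda''\ge\frac52W_1''+6\frac{(\Lambda')^2}\Lambda,\qquad\Lambda\ge(1-s^2)^{3-n},\qquad(1-s^2)\big(|\Lambda'|+|W_1'|\big)\le C .
\end{equation}
The last bound holds because $-\Lambda$ and $W_1$ are convex and bounded. Since $0<n-2<1$, the weight $\zeta(s)=(1-s^2)^{n-2}$ satisfies, for some $\kappa_1>0$,
\begin{equation}\label{zeta}
0<\zeta\le1,\qquad|\zeta'|\le\frac{2\zeta}{1-s^2},\qquad-\zeta''\ge\frac{\kappa_1\zeta}{(1-s^2)^2}.
\end{equation}

From now on $\zeta$, $\Lambda$, $W_1$ and their derivatives are evaluated at $\varphi$. We set
\[
\we=\nabla\varphi,\quad A=\nabla^2\varphi,\quad u=1-\varphi^2,\quad b=1+|a|,\quad P=(|\we|^2-b\Lambda)_+\in W^1_6 .
\]
On $\{P>0\}$ the function $|\we|$ is bounded away from zero. There we put $\ee=\we/|\we|$ and $\chi=P/|\we|^2\in(0,1]$. Elsewhere we put $\chi=0$. The vector fields
\[
\Xe_1=\zeta P\we,\qquad\Xe_2=\chi\Xe_1,\qquad\Xe=4\Xe_1+\Xe_2,\qquad\Ye=(\zeta'P^2+2\zeta b\Lambda'P)\we
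\]
belong to $W^1_6$ and are tangential on $\partial\Omega$. They vanish on $\{P=0\}$, and so do their gradients almost everywhere. The quantity that we shall estimate is
\[
\Go=\zeta\big(P|A|^2+|\nabla P|^2+u^{-2}P^2|\we|^2\big).
\]

\emph{Step 2: A pointwise inequality.} On $\{P>0\}$ we have $2A\we=\nabla P+b\Lambda'\we+\Lambda\nabla b$. Since $A:\nabla\Xe_1=\zeta P|A|^2+A\we\cdot\nabla(\zeta P)$, we obtain the first of the following identities. The other two follow from the product rule.
\begin{align*}
4A:\nabla\Xe_1&=4\zeta P|A|^2+2\zeta|\nabla P|^2+2(\zeta'P+\zeta b\Lambda')\we\cdot\nabla P+2\zeta'b\Lambda'P|\we|^2+2\Lambda\nabla b\cdot\nabla(\zeta P),\\
\di\Ye&=(\zeta'P^2+2\zeta b\Lambda'P)\Delta\varphi+2(\zeta'P+\zeta b\Lambda')\we\cdot\nabla P+2\zeta'b\Lambda'P|\we|^2\\
&\quad+\zeta''P^2|\we|^2+2\zeta b\Lambda''P|\we|^2+2\zeta\Lambda'P\,\we\cdot\nabla b,\\
\di\Xe_2&=\zeta'P^2+\zeta\chi\big(2\we\cdot\nabla P+P\Delta\varphi-2P\,A\ee\cdot\ee\big).
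\end{align*}
Consider $\mathcal S=4A:\nabla\Xe_1-\di\Ye+\Delta\varphi\,\di\Xe_2$. Using $\chi^2|\we|^2=\chi P$, we find
\begin{equation}\label{S}
\begin{aligned}
\mathcal S&=\zeta\Big(4P|A|^2-2\chi P\,\Delta\varphi\,A\ee\cdot\ee+|\nabla P|^2+|\nabla P+\chi\Delta\varphi\,\we|^2\Big)-\zeta''P^2|\we|^2\\
&\quad-2\zeta Pb\big(\Lambda''|\we|^2+\Lambda'\Delta\varphi\big)+2\nabla b\cdot\big(\Lambda\nabla(\zeta P)-\zeta\Lambda'P\we\big).
\end{aligned}
\end{equation}
Since $|\Delta\varphi|\le\sqrt3|A|$, we have $2|\Delta\varphi\,A\ee\cdot\ee|\le\frac72|A|^2$. From \eqref{Lam} and $|\we|^2\ge b\Lambda$ we get
\[
-2b\big(\Lambda''|\we|^2+\Lambda'\Delta\varphi\big)\ge5bW_1''|\we|^2+12(b\Lambda')^2-2b\Lambda'\Delta\varphi\ge5|a|W_1''|\we|^2-\tfrac14|A|^2 .
\]
Moreover, \eqref{Lam}, \eqref{zeta} and $P\le|\we|^2$ give
\begin{equation}\label{aux}
\begin{gathered}
|\nabla(\zeta P)|+\zeta|\Lambda'|P|\we|\le C\sqrt\Go,\qquad|\Xe|\le5\zeta P|\we|\le5u^{n/2}\sqrt\Go,\\
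|\di\Xe|\le C|\we|\sqrt\Go,\qquad|\nabla(\zeta P|\we|^2)|\le C|\we|^2\sqrt\Go .
\end{gathered}
\end{equation}
We insert these bounds and $|\nabla b|\le|\nabla a|$ into \eqref{S}. With $\kappa_2=\min\{\frac14,\kappa_1\}$ this gives
\begin{equation}\label{Slow}
\mathcal S\ge\kappa_2\Go+5|a|W_1''\zeta P|\we|^2-C|\nabla a|\sqrt\Go\qquad\text{a.e. in }\Omega .
\end{equation}

\emph{Step 3: Integration.} We have $\into\di\Ye=0$. Lemma~\ref{gris}, the trace theorem in $W^1_1$ and \eqref{aux} yield
\[
\into\mathcal S\le\into\Delta\varphi\,\di\Xe+C\int_{\partial\Omega}\zeta P|\we|^2\le\into\Delta\varphi\,\di\Xe+C\into\big(|\we|^4+|\we|^2\sqrt\Go\big).
\]
Equation \eqref{ell} holds a.e.\ on $\{P>0\}$, and $u^{n/2}|W_1'|\le C$ by \eqref{Lam}. Therefore
\begin{align*}
\into\Delta\varphi\,\di\Xe&=\into\big(\nabla\mu-W_1'\nabla a-aW_1''\we\big)\cdot\Xe-\into F\di\Xe\\
&\le\into5|a|W_1''\zeta P|\we|^2+C\into\big(u^{n/2}|\nabla\mu|+|\nabla a|+|F||\we|\big)\sqrt\Go .
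\end{align*}
The term with $W_1''$ cancels against the one in \eqref{Slow}. By Young's inequality,
\begin{equation}\label{Gest}
\into\Go\le C\into\big(u^n|\nabla\mu|^2+|\nabla a|^2+F^2|\we|^2+|\we|^4\big).
\end{equation}
Finally, $\Go\ge u^{n-4}P^2|\we|^2$. This implies $\Go\ge u^{n-4}P^2\Lambda\ge P^2/u$ and $|\we|^6\le C(P^3+b^3)\le C(\Go+b^3)$. For every $\delta>0$ we have $F^2|\we|^2+|\we|^4\le\delta|\we|^6+C_\delta(1+|F|^3)$. The claim follows from \eqref{Gest} if $\delta$ is small.
\end{proof}

The first inequality of the next lemma is a two-sided version of an inequality of Lions and Villani \cite{LV}. It shows that a logarithmic singularity is a lower order term in \eqref{ell}.

\begin{lemma}\label{h2}
If $(1-s^2)W_1''(s)$ is bounded, then \eqref{ell} implies
\[
\Big\|\frac{|\nabla\varphi|^2}{1-\varphi^2}\Big\|_2\le C\|\Delta\varphi\|_2,\qquad
\|\Delta\varphi\|_2^2\le2\into\nabla\mu\cdot\nabla\varphi+C\big(1+\|a\|_{H^1}^2+\|F\|_2^2\big).
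\]
\end{lemma}

\begin{proof}
Put $y=|\nabla\varphi|^2/(1-\varphi^2)$. The derivative of $s/(1-s^2)$ is at least $(1-s^2)^{-2}$. Hence
\[
\|y\|_2^2\le\into\nabla\Big(\frac\varphi{1-\varphi^2}\Big)\cdot|\nabla\varphi|^2\nabla\varphi=-\into\frac\varphi{1-\varphi^2}\di\big(|\nabla\varphi|^2\nabla\varphi\big)\le C\|y\|_2\|\nabla^2\varphi\|_2,
\]
which proves the first inequality. Next we multiply \eqref{ell} by $-\Delta\varphi$, which vanishes a.e.\ on $\{\nabla\varphi=0\}$. The hypothesis gives $|W_1'(s)|\le C(1-s^2)^{-1/2}$, and so
\begin{align*}
\|\Delta\varphi\|_2^2&=\into\big(\nabla\mu\cdot\nabla\varphi-F\Delta\varphi-aW_1''(\varphi)|\nabla\varphi|^2-W_1'(\varphi)\nabla a\cdot\nabla\varphi\big)\\
&\le\into\nabla\mu\cdot\nabla\varphi+\|F\|_2\|\Delta\varphi\|_2+C\|a\|_2\|y\|_2+C\|\nabla a\|_2\|y\|_2^{1/2}.
\end{align*}
The first inequality and Young's inequality complete the proof.
\end{proof}

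\begin{proof}[Proof of Theorem~\ref{main}]
Let $T\in\mathbb N$ be arbitrary and $N\ge T$. Bounds may depend on $T$, but not on $N$ or $\tau$. Subsequences are chosen diagonally in $T$ and are not relabelled. In Steps 1--3 we omit the index $N$.

\emph{Step 1: Energy bounds and choice of $\tau$.} The function $G$ is non-increasing on $(-\infty,0]$ and non-decreasing on $[0,\infty)$. By Assumption~\ref{ass} iii), $|f|+|g|+|d|\le C(1+G)$. Dominated convergence shows that, as $N\to\infty$, the energy of the data \eqref{init} tends to $E(\ve_0,\varphi_0,q_0)$, and that their surfactant density tends to $c_0$ in $L^1$. Put $a=h(q)$ and $\hat\Je=-\sqrt{\tilde m(\varphi)}\nabla\mu$. Summing \eqref{den} and using Korn's inequality and \eqref{emb}, we obtain:
\begin{enumerate}
\item $\ve$, $z$ and $a$ are bounded in $L^\infty(0,\infty;L^2)$ and in $L^{10/3}(Q_T)$;
\item $\nabla\ve$, $\nabla z$, $\nabla a$, $\hat\Je$, $\Je$ and $N^{-1/2}q$ are bounded in $L^2(Q)$;
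\item $\varphi$ is bounded in $L^\infty(0,\infty;H^1)$.
\end{enumerate}
By \eqref{a3}, $\overline{\varphi(t)}=\lambda\overline{\varphi_0}$. Thus \eqref{den} and Poincar\'e's inequality also give $\|\varphi-\varphi_-\|_{L^2(Q)}^2\le C\tau$. We rewrite \eqref{a4} as
\begin{equation}\label{a4r}
-\Delta\varphi+aW'(\varphi)+\xi=\mu+r,\qquad r=a\big(W'(\varphi)-H(\varphi,\varphi_-)\big).
\end{equation}
For fixed $N$, the function $W'$ is bounded and uniformly continuous on $[-\lambda,\lambda]$. Hence the second factor of $r$ tends to zero in $L^{30}(Q_N)$ as $\tau\to0$. By i) we can fix $\tau=\tau_N\le1/N$ with $1/\tau_N\in\mathbb N$ such that
\[
\|r\|_{L^3(Q_N)}\le1/N .
\]

Since $\nabla\varphi=0$ a.e.\ on $\{|\varphi|=\lambda\}$, we have $\xi\nabla\varphi=0$. Moreover $aW'(\varphi)\nabla\varphi-c\nabla q$ is the gradient of $h(q)W(\varphi)-\int_0^qg$. Multiplying \eqref{a4r} by $\nabla\varphi\cdot\bpsi$, we can therefore write the force in \eqref{a1} as
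\begin{equation}\label{force}
-\into(\varphi\nabla\mu+c\nabla q)\cdot\bpsi=\into(\nabla\varphi\otimes\nabla\varphi):\nabla\bpsi-\into r\nabla\varphi\cdot\bpsi .
\end{equation}

\emph{Step 2: Bounds for $\nabla\varphi$.} At each time $t>0$, equation \eqref{ell} holds with $F=r-aW_2'(\varphi)$, and $F$ is bounded in $L^3(Q_T)$. In case (a) we may assume $n>2$. Then Lemma~\ref{bernis} and Step 1 show that $\varphi$ is bounded in $L^6(0,T;W^1_6)$.

In case (b) we use the entropy estimate of \cite{EG} and test \eqref{a3} with $\Phi'(\varphi)$. The convective term vanishes. Since $\Phi$ is convex and non-negative, we get
\[
\int_{Q_T}\nabla\mu\cdot\nabla\varphi\le\into\Phi(\lambda\varphi_0)\le\into\Phi(\varphi_0).
\]
By Lemma~\ref{h2}, $\varphi$ is bounded in $L^2(0,T;H^2_\no)$.

In both cases the lemmas also give
\begin{equation}\label{angleN}
|\nabla\varphi|^2\le(1+|a|)\Lambda(\varphi)+\sqrt{1-\varphi^2}\;\Theta\qquad\text{with $\Theta$ bounded in }L^2(Q_T),
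\end{equation}
where we can take $\Lambda=0$ in case (b). In particular, $\nabla\varphi$ is bounded in $L^4(Q_T)$.

\emph{Step 3: Bounds for $\mu$.} Put $u_N=\lambda^2-\varphi^2$. Then $0\le u_N\le1-\varphi^2$, $u_N\xi=0$ and $u_N|W'(\varphi)|\le C$. We claim that
\begin{equation}\label{mu}
u_N\mu\quad\text{is bounded in }L^2(Q_T).
\end{equation}
In case (b) this follows directly from \eqref{a4r}. In case (a) we multiply \eqref{a4r} by $u_N^2\mu$ and find
\[
\into(u_N\mu)^2=\into u_N^2\nabla\mu\cdot\nabla\varphi+\into u_N\mu\,\big(u_NaW'(\varphi)-u_Nr-4\varphi|\nabla\varphi|^2\big).
\]
Here $u_N^2|\nabla\mu|\le C|\hat\Je|$, and the last bracket is bounded in $L^2(Q_T)$. This proves \eqref{mu}.

The functions $\varphi(t)/\lambda$ lie in a set of the form $\{\phi\in H^1:\|\phi\|_{H^1}\le C,\ |\phi|\le1,\ \overline\phi=\overline{\varphi_0}\}$, which is compact in $L^2$. The integral $\into(1-\phi^2)$ is positive on this set, because an $H^1$-function with values in $\{\pm1\}$ is constant. Hence $\into u_N$ is bounded away from zero. If $\tilde m$ is non-degenerate, then $\nabla\mu$ is bounded in $L^2(Q)$. The identity $\overline\mu\into u_N=\into u_N\mu-\into u_N(\mu-\overline\mu)$ then shows that $\mu$ is bounded in $L^2(0,T;H^1)$.

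\emph{Step 4: Strong convergence of $U^N=(\ve^N,\varphi^N,z^N)$.} We argue at fixed times, in the spirit of \cite{RS}. Fix $\bpsi\in\bigcup_jV_j$ and $\phi\in\bigcup_jS_j$, and let $N$ be large. We sum \eqref{a1}--\eqref{a3} over the time steps and use \eqref{force}. This gives \eqref{w1}--\eqref{w3} for the approximate solutions with the data \eqref{init}, with two changes. The time integrals extend up to $\tau_N\lceil t/\tau_N\rceil$. They also contain the additional integrands $-r^N\nabla\varphi^N\cdot\bpsi$ and $-q^N\phi/N$, which tend to zero in $L^{10/9}(Q_T)$. Since $|c^N|\le C(1+|z^N|^2)$ and $Z'(q^N)\le C(1+|z^N|)$, all integrands on the right-hand sides are bounded in $L^{10/9}(Q_T)$. Therefore each of the moments
\[
y_N(t)=\into(\rho^N\ve^N)(t)\cdot\bpsi,\qquad\into c^N(t)\phi,\qquad\into\varphi^N(t)\phi
\]
is bounded and satisfies $|y_N(t)-y_N(s)|\le C(|t-s|+\tau_N)^{1/10}$. By the Arzel\`a--Ascoli argument, all these moments converge for every $t$ along one subsequence.

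Fix $t>0$. Suppose that two subsequences of $U^N(t)$ converge in $L^2$, to $(\ve_1,\varphi_1,z_1)$ and to $(\ve_2,\varphi_2,z_2)$. The moments are continuous with respect to this convergence, so the two limits have the same moments. This gives first $\varphi_1=\varphi_2$. Next, $\into\rho(\varphi_1)(\ve_1-\ve_2)\cdot\bpsi=0$ for all $\bpsi\in L^2_\sigma$, and hence $\ve_1=\ve_2$. Finally $z_1=z_2$, because $fW(\varphi_1)+g$ is strictly increasing in $z$.

Now let $K>0$ and
\[
\mathcal T_{N,N'}=\{t\in(0,T):\|U^N(t)\|_{H^1}+\|U^{N'}(t)\|_{H^1}\le K\}.
\]
By Rellich's theorem and the uniqueness just shown, $\mathbf 1_{\mathcal T_{N,N'}}(t)\|U^N(t)-U^{N'}(t)\|_2\to0$ for every $t$ as $N,N'\to\infty$. The complement of $\mathcal T_{N,N'}$ has measure at most $C/K^2$, and $U^N$ is bounded in $L^\infty(0,T;L^2)$. By dominated convergence, and since $K$ is arbitrary, $U^N$ is a Cauchy sequence in $L^2(Q_T)$. With \eqref{emb} we obtain, for a subsequence,
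\begin{equation}\label{strong}
(\ve^N,\varphi^N,z^N)\to(\ve,\varphi,z)\qquad\text{in $L^3(Q_T)$ and a.e.}
\end{equation}
The limit inherits the bounds of Steps 1 and 2. We may also assume $\hat\Je^N\rightharpoonup\hat\Je$ in $L^2(Q)$. Then $\Je^N\rightharpoonup\Je:=\sqrt{\tilde m(\varphi)}\,\hat\Je$.

\emph{Step 5: Strong convergence of $\nabla\varphi^N$.} For $j\ge2$ choose $\sigma_j\in C_0^\infty((-1,1))$ with $0\le\sigma_j\le1$ and $\sigma_j(s)=1$ for $|s|\le1-1/j$. Let $\Sigma_j$ be a primitive of $\sigma_j$. For large $N$ we have $\sigma_j(\varphi^N)\le C_ju_N$. By \eqref{a4r}, \eqref{mu} and Step 2,
\begin{equation}\label{Sigma}
\Delta\Sigma_j(\varphi^N)=\sigma_j(\varphi^N)\big(a^NW'(\varphi^N)-\mu^N-r^N\big)+\sigma_j'(\varphi^N)|\nabla\varphi^N|^2
\end{equation}
is bounded in $L^2(Q_T)$. We apply the inequality $\|\nabla y\|_2^2\le\|y\|_2\|\Delta y\|_2$, valid on $H^2_\no$, to $y=\Sigma_j(\varphi^N)-\Sigma_j(\varphi^{N'})$. It shows that $\sigma_j(\varphi^N)\nabla\varphi^N$ is a Cauchy sequence in $L^2(Q_T)$. On the other hand, \eqref{angleN} gives
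\[
\sup_N\int_{Q_T}(1-\sigma_j(\varphi^N))^2|\nabla\varphi^N|^2\le C\sup_{1-1/j\le|s|\le1}\big(\Lambda(s)+\sqrt{1-s^2}\big)\to0\qquad\text{as }j\to\infty .
\]
Hence $\nabla\varphi^N\to\nabla\varphi$ in $L^2(Q_T)$.

\emph{Step 6: The equations.} By \eqref{strong}, $c^N\to c$ in $L^{3/2}(Q_T)$, and $m_0(\varphi^N,z^N)Z'(q^N)$ converges in $L^2(Q_T)$. Together with Step 5, this allows us to pass to the limit in the summed equations of Step 4. By density we obtain \eqref{w1}--\eqref{w3} for all test functions. A weak limit in \eqref{angleN} gives \eqref{angle}.

Let $\nu$ be a weak limit of $u_N\mu^N$, and put $\mu=\nu/(1-\varphi^2)$ on $\{|\varphi|<1\}$. If $\tilde m$ is degenerate, we extend $\mu$ by zero. Otherwise we extend it by the weak limit of $\mu^N$ in $L^2(0,T;H^1)$, which agrees with it on $\{|\varphi|<1\}$. For every continuous $\sigma$ with compact support in $(-1,1)$, the quotient $\sigma(\varphi^N)/u_N$ converges boundedly a.e. Thus $\sigma(\varphi^N)\mu^N\rightharpoonup\sigma(\varphi)\mu$ in $L^2(Q_T)$. We can now pass to the limit in the product rule for $\sigma_j(\varphi^N)\mu^N$ and in the weak form of \eqref{Sigma}. For almost all $t$, all $j$ and all $\phi\in C^1(\overline\Omega)$ we get
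\begin{align*}
\nabla(\sigma_j(\varphi)\mu)&=\sigma_j'(\varphi)\mu\nabla\varphi-\frac{\sigma_j}{\tilde m}(\varphi)\,\Je\qquad\text{in the sense of distributions in }\Omega,\\
\into\mu\,\sigma_j(\varphi)\phi&=\into\Big(\nabla\varphi\cdot\nabla(\sigma_j(\varphi)\phi)+h(q)W'(\varphi)\sigma_j(\varphi)\phi\Big).
\end{align*}
For almost all $t$ we have $\varphi(t)\in W^1_4\subset C(\overline\Omega)$. Near any compact subset of $\overline\Omega$ on which $|\varphi(t)|<1$, we then have $\sigma_j(\varphi(t))=1$ for large $j$. This proves part ii) of Definition~\ref{def}.

\emph{Step 7: The pure phases.} If $\tilde m$ is degenerate, then $\Je=\sqrt{\tilde m(\varphi)}\,\hat\Je=0$ on $\{|\varphi|=1\}$. Let $\tilde m$ be non-degenerate. Then $\Je=-\tilde m(\varphi)\nabla\mu$ in $Q$ by the weak convergence of $\nabla\mu^N$.

If $W$ is singular, we multiply \eqref{a4r} by $\vartheta^N\varphi^N$, where $\vartheta^N=\min\{(a^N)_+,1\}$. We drop the non-negative terms $\vartheta^N|\nabla\varphi^N|^2$ and $\vartheta^N\xi^N\varphi^N$ and find
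\[
\int_{Q_T}\vartheta^Na^NW_1'(\varphi^N)\varphi^N\le\int_{Q_T}\big(|\mu^N|+|F^N|+|\nabla a^N||\nabla\varphi^N|\big)\le C .
\]
The integrand on the left is non-negative and tends to $+\infty$ a.e.\ on $\{|\varphi|=1,\ h(q)>0\}$. By Fatou's lemma this set has measure zero.

If $W$ is of obstacle type, then $W_1=0$ and $\Phi$ is bounded, so (b) holds. Hence $\xi^N\rightharpoonup\xi:=\mu+\Delta\varphi-h(q)W'(\varphi)$ in $L^2(Q_T)$, and $\xi^N\varphi^N\ge0$ implies $\xi\varphi\ge0$. Since $\Delta\varphi=0$ a.e.\ on $\{|\varphi|=1\}$, we obtain \eqref{contact}.

\emph{Step 8: The energy inequality.} By \eqref{strong}, Step 5 and the growth conditions on $d$ and $G$, we have $E^N\to E$ in $L^1(0,T)$. For a subsequence, $E^N(t)\to E(t)$ for almost all $t$, and also for $t=0$ by Step 1. Let $s<t$ be two such times and let $s'\in(s,t)$. For large $N$, \eqref{den} gives
\[
E^N(t)+\int_{s'}^t\Dis^N\le E^N(s).
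\]
The functions $\sqrt{\eta(\varphi^N)}D\ve^N$, $\sqrt{m_0(\varphi^N,z^N)}\nabla z^N$ and $\hat\Je^N$ converge weakly in $L^2(Q_T)$ to the corresponding limits. Moreover $|\hat\Je|^2=|\Je|^2/\tilde m(\varphi)$ where $\tilde m(\varphi)>0$. Weak lower semicontinuity and the limit $s'\to s$ yield \eqref{en}.
\end{proof}

\section{Existence for the Approximate System}\label{sec:approx}

We write one time step as a variational inequality. Its coercivity is the discrete energy estimate.

\begin{proof}[Proof of Theorem~\ref{approx}]
By induction it suffices to solve \eqref{a1}--\eqref{a4} for given $\ve_-\in L^2_\sigma$, $q_-\in L^\infty$ and $\varphi_-\in H^1$ with $|\varphi_-|\le\lambda$ and $|\overline{\varphi_-}|<\lambda$. Let
\[
\mathcal H=V_N\times H^1\times H^1_{(0)}\times S_N,\qquad
\mathcal K=\{(\ve,\varphi,\mu,q)\in\mathcal H:|\varphi|\le\lambda,\ \overline\varphi=\overline{\varphi_-}\},
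\]
and $U_*=(0,\varphi_-,0,0)$. For $U=(\ve,\varphi,\mu,q)\in\mathcal H$ define
\begin{align*}
\langle\mathcal BU,(\bpsi,\phi_1,\phi_2,\phi_3)\rangle
&=\into\Big(\frac{\rho+\rho_-}2\ve-\rho_-\ve_-\Big)\cdot\bpsi+\frac\tau2\into\big((\bpsi\otimes\Me):\nabla\ve-(\ve\otimes\Me):\nabla\bpsi\big)\\
&\quad+\tau\into\big(2\eta(\varphi)D\ve:D\bpsi+(\varphi\nabla\mu+c\nabla q)\cdot\bpsi\big)\\
&\quad+\into\big(\nabla\varphi\cdot\nabla\phi_1+(h(q)H(\varphi,\varphi_-)-\mu)\phi_1\big)\\
&\quad+\into\big((\varphi-\varphi_-)\phi_2-\tau(\varphi\ve+\Je)\cdot\nabla\phi_2\big)\\
&\quad+\into\Big(\Big(c-c_-+\frac\tau Nq\Big)\phi_3-\tau(c\ve-m(\varphi,q)\nabla q)\cdot\nabla\phi_3\Big).
\end{align*}
In the arguments of $\rho,\eta,W,H,m,\tilde m$ we truncate $\varphi$ at $\pm\lambda$. This has no effect on $\mathcal K$.

\emph{Step 1: The hypotheses of Theorem~\ref{vi}.} Since $V_N$ and $S_N$ are finite-dimensional, $\mathcal B$ is bounded on bounded sets. Let $U_j\rightharpoonup U$. Then $\ve_j\to\ve$ and $q_j\to q$ in $C^1(\overline\Omega)$, while $\varphi_j\to\varphi$ and $\mu_j\to\mu$ in $L^2$. All terms in $\langle\mathcal BU_j,U_j-\tilde U\rangle$ converge, except possibly $\into|\nabla\varphi_j|^2$ and $\tau\into\tilde m(\varphi_j)|\nabla\mu_j|^2$. These two are lower semicontinuous. This proves hypothesis i).

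For $U\in\mathcal K$ the coupling terms in $\langle\mathcal BU,U-U_*\rangle$ cancel. Writing $W=W(\varphi)$ and $W_-=W(\varphi_-)$, we are left with
\begin{align*}
\langle\mathcal BU,U-U_*\rangle&=\tau\Dis+\frac\tau N\|q\|_2^2+\frac12\into\big(\rho|\ve|^2-\rho_-|\ve_-|^2+\rho_-|\ve-\ve_-|^2\big)\\
&\quad+\frac12\into\big(|\nabla\varphi|^2-|\nabla\varphi_-|^2+|\nabla(\varphi-\varphi_-)|^2\big)+\into\big(q(c-c_-)+h(q)(W-W_-)\big).
\end{align*}
The last integrand equals
\[
d(q)W-\big(h(q)+qf(q_-)\big)W_-+q\big(g(q)-g(q_-)\big).
\]
The concavity of $h$ gives $h(q)+qf(q_-)\le d(q_-)$. The monotonicity of $g$ gives
\[
q\big(g(q)-g(q_-)\big)-G(q)+G(q_-)=\int_{q_-}^q(g(s)-g(q_-))\,ds\ge0 .
\]
Since $W_-\ge0$, we conclude that
\begin{equation}\label{coer}
\langle\mathcal BU,U-U_*\rangle\ge E(\ve,\varphi,q)-E(\ve_-,\varphi_-,q_-)+\frac12\|\nabla(\varphi-\varphi_-)\|_2^2+\tau\Dis+\frac\tau N\|q\|_2^2 .
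\end{equation}
The mobility $\tilde m$ is positive on $[-\lambda,\lambda]$. Hence the right-hand side is at least $\kappa'\|U\|^2-C$ for some $\kappa'>0$, which proves hypothesis ii).

\emph{Step 2: The balance laws.} Let $U\in\mathcal K$ be given by Theorem~\ref{vi}. The choice $\tilde U=U_*$ and \eqref{coer} yield \eqref{den}. Variations of $q$ give \eqref{a2}. Variations of $\mu$ give \eqref{a3} for $\phi\in H^1_{(0)}$. For constant $\phi$ this equation holds because $\overline\varphi=\overline{\varphi_-}$. Since $\rho$ is affine and $\di\ve=0$, \eqref{a3} implies
\[
\into(\rho-\rho_-)\phi-\tau\into\Me\cdot\nabla\phi=0\qquad\text{for all }\phi\in H^1 .
\]
We take $\phi=\frac12\ve\cdot\bpsi$ and add the result to the equation $\langle\mathcal BU,(\bpsi,0,0,0)\rangle=0$. This gives \eqref{a1}.

\emph{Step 3: The chemical potential.} Put $F=\varphi+\mu-h(q)H(\varphi,\varphi_-)$. For $\alpha\in\R$ let $\varphi_\alpha$ be the solution in Lemma~\ref{obst} with right-hand side $F+\alpha$. Testing its equation with $\varphi_\alpha\mp\lambda$ gives $|\alpha|\into|\varphi_\alpha\mp\lambda|\le C$ for $\pm\alpha>0$. Hence $\overline{\varphi_\alpha}\to\pm\lambda$ as $\alpha\to\pm\infty$. By continuity there is an $\alpha$ with $\overline{\varphi_\alpha}=\overline{\varphi_-}$. Both $y=\varphi$ and $y=\varphi_\alpha$ then satisfy
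\[
\into\big(\nabla y\cdot\nabla(\phi-y)+(y-F)(\phi-y)\big)\ge0\qquad\text{for all $\phi\in H^1$ with }|\phi|\le\lambda,\ \overline\phi=\overline{\varphi_-}.
\]
Inserting each function into the inequality for the other shows that $\varphi=\varphi_\alpha\in H^2_\no$. We replace $\mu$ by $\mu+\alpha$. This leaves \eqref{a1}--\eqref{a3} and \eqref{den} unchanged and gives \eqref{a4}.

Finally, $\Delta\varphi=0$ a.e.\ on $\{|\varphi|=\lambda\}$, and $\xi=0$ elsewhere. Thus $|\Delta\varphi|\le|\mu-h(q)H(\varphi,\varphi_-)|\in L^6$. The $L^p$-theory of the Neumann problem \cite[Chapter 2]{Grisvard} gives $\varphi\in W^2_6$.
\end{proof}

\section{Formation of Pure Phases}

\begin{proof}[Proof of Proposition~\ref{pure}]
\emph{Step 1: The data.} The only interior local maximum of $W$ is $W(0)=\theta_c/2$. Hence $W(s)<W_*:=W(\pm1)=\theta\ln2$ for $|s|<1$. Since $W$ is singular, there are $C_0>0$ and $s_0\in(0,1)$ such that, for all $|\alpha|\le\frac12$,
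\begin{equation}\label{Wp}
W'(s)(s-\alpha)\ge-C_0\quad\text{if }|s|<1,\qquad W'(s)(s-\alpha)\ge16(C_0+1)\quad\text{if }s_0<|s|<1 .
\end{equation}
Choose $\delta\in(0,\frac14]$ with $W_*-W\ge8\delta$ on $[-s_0,s_0]$. Choose $\varphi_0\in C_0^\infty(\Omega)$ with $\max|\varphi_0|<1$, $\overline{\varphi_0}=0$ and $\overline{W(\varphi_0)}\ge W_*-\delta$. Put $\ve_0=0$ and $q_0=1+L$, where $L\ge1$ is a large constant with $\overline{|\nabla\varphi_0|^2}\le2\delta L$. Below, $C$ depends only on $\Omega$.

\emph{Step 2: Consequences of the energy inequality.} Consider a weak solution as in the statement. Put $a=h(q)=1-q$ and $\omega=\overline{W(\varphi_0)}-\overline{W(\varphi)}\ge-\delta$. We have $c=W(\varphi)+q$ and
\[
d(q)W(\varphi)+G(q)=c+\tfrac12(a^2-1).
\]
The means of $\varphi$ and $c$ are conserved, so $\overline\varphi=0$ and $\overline a=-L-\omega$. In particular $\overline{a^2}\ge L^2+2L\omega$. The energy inequality gives $\overline{|\nabla\varphi|^2}+2L\omega\le2\delta L$. Hence, for almost all $t$,
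\[
|\omega|\le\delta,\qquad\overline{|\nabla\varphi|^2}\le L,\qquad W_*-\overline{W(\varphi)}\le2\delta .
\]
By the choice of $\delta$, we have $|\varphi|>s_0$ on at least three quarters of $\Omega$.

\emph{Step 3: Times of small dissipation.} By \eqref{en}, $\Dis(t)\le1$ outside a set of finite measure. Fix such a time $t$, excluding a null set. Then $\|\nabla\mu\|_2\le1$ and $\|a+L\|_{H^1}\le C$. The function $\vartheta=\min\{(-a/L)_+,1\}$ satisfies $\|1-\vartheta\|_{H^1}\le C/L$. If $L$ is large, it follows that $a\le-L/2$ on at least three quarters of $\Omega$, that $\overline{|a|}\le2L$, and that $\alpha=\overline{\vartheta\varphi}/\overline\vartheta$ satisfies $|\alpha|\le\frac12$.

Suppose that $|\varphi(t)|<1$ a.e. By \eqref{w4}, $-aW'(\varphi)=-\Delta\varphi-\mu$ a.e.\ in $\Omega$. We multiply by $\vartheta(\varphi-\alpha)$, which has mean zero, and obtain
\[
\into|a|\vartheta W'(\varphi)(\varphi-\alpha)=\into\Big(\vartheta|\nabla\varphi|^2+(\varphi-\alpha)\big(\nabla\vartheta\cdot\nabla\varphi-(\mu-\overline\mu)\vartheta\big)\Big)\le(L+C)|\Omega| .
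\]
On at least half of $\Omega$ we have both $|\varphi|>s_0$ and $|a|\vartheta\ge L/4$. By \eqref{Wp}, the left-hand side is therefore at least
\[
\big(2(C_0+1)L-2C_0L\big)|\Omega|=2L|\Omega| .
\]
This is a contradiction if $L>C$. Hence $\{|\varphi(t)|=1\}$ has positive volume.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H.~Abels and S.~Chen. Local well-posedness of a diffuse interface two-phase flow model with surfactants. arXiv:2610.03342, 2026.

\bibitem{ADG1} H.~Abels, D.~Depner, and H.~Garcke. Existence of weak solutions for a diffuse interface model for two-phase flows of incompressible fluids with different densities. \emph{J. Math. Fluid Mech.}, 15:453--480, 2013.

\bibitem{ADG2} H.~Abels, D.~Depner, and H.~Garcke. On an incompressible Navier--Stokes/Cahn--Hilliard system with degenerate mobility. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30:1175--1190, 2013.

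\bibitem{AGG} H.~Abels, H.~Garcke, and G.~Gr\"un. Thermodynamically consistent, frame indifferent diffuse interface models for incompressible two-phase flows with different densities. \emph{Math. Models Methods Appl. Sci.}, 22:1150013, 2012.

\bibitem{AGLW} H.~Abels, H.~Garcke, K.~F. Lam, and J.~Weber. Two-phase flow with surfactants: diffuse interface models and their analysis. In \emph{Transport Processes at Fluidic Interfaces}. Birkh\"auser, 2017. arXiv:1610.08221.

\bibitem{AGW} H.~Abels, H.~Garcke, and J.~Weber. Existence of weak solutions for a diffuse interface model for two-phase flow with surfactants. \emph{Commun. Pure Appl. Anal.}, 18:195--225, 2019. arXiv:1710.03082.

\bibitem{Bernis} F.~Bernis. Integral inequalities with applications to nonlinear degenerate parabolic equations. In \emph{Nonlinear Problems in Applied Mathematics}, pages 57--65. SIAM, 1996.

\bibitem{BF} F.~Bernis and A.~Friedman. Higher order nonlinear degenerate parabolic equations. \emph{J. Differential Equations}, 83:179--206, 1990.

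\bibitem{BE} J.~F. Blowey and C.~M. Elliott. The Cahn--Hilliard gradient theory for phase separation with non-smooth free energy. Part I: Mathematical analysis. \emph{European J. Appl. Math.}, 2:233--280, 1991.

\bibitem{DGW} A.~Di Primio, M.~Grasselli, and H.~Wu. Well-posedness for a Navier--Stokes--Cahn--Hilliard system for incompressible two-phase flows with surfactant. arXiv:2201.09022, 2022.

\bibitem{EG} C.~M. Elliott and H.~Garcke. On the Cahn--Hilliard equation with degenerate mobility. \emph{SIAM J. Math. Anal.}, 27:404--423, 1996.

\bibitem{GLS} H.~Garcke, K.~F. Lam, and B.~Stinner. Diffuse interface modelling of soluble surfactants in two-phase flow. \emph{Commun. Math. Sci.}, 12:1475--1522, 2014.

\bibitem{GOW} M.~Grasselli, B.~Ouyang, and H.~Wu. Well-posedness of strong solutions for a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with a soluble surfactant. arXiv:2610.10009, 2026.

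\bibitem{Grisvard} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.

\bibitem{Gruen} G.~Gr\"un. On Bernis' interpolation inequalities in multiple space dimensions. \emph{Z. Anal. Anwend.}, 20:987--998, 2001.

\bibitem{Lions} J.-L. Lions. \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}. Dunod, 1969.

\bibitem{LV} P.-L. Lions and C.~Villani. R\'egularit\'e optimale de racines carr\'ees. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 321:1537--1541, 1995.

\bibitem{Modica} L.~Modica. A gradient bound and a Liouville theorem for nonlinear Poisson equations. \emph{Comm. Pure Appl. Math.}, 38:679--684, 1985.

\bibitem{OGW} B.~Ouyang, M.~Grasselli, and H.~Wu. Global weak solutions of a thermodynamically consistent diffuse interface model for nonhomogeneous incompressible two-phase flows with a soluble surfactant. arXiv:2505.18662, 2025.

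\bibitem{RS} R.~Rossi and G.~Savar\'e. Tightness, integral equicontinuity and compactness for evolution problems in Banach spaces. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)}, 2:395--431, 2003.

\end{thebibliography}

\end{document}
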